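\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\bibpunct{(}{)}{;}{a}{}{,}
\newcommand{\V}{{\rm Var}}
\newcommand{\PP}{\mathbb P}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{cond}{Condition}

\begin{document}

\title{Spatially misaligned regression without compatibility conditions: optimal rates and valid inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Air pollution cohort studies observe health outcomes for $n$ subjects and exposures at $m$ monitors located elsewhere. Szpiro and Paciorek showed that a misspecified exposure model still gives valid inference for the health effect under two compatibility conditions, one on the distributions of the locations and one on the health model covariates. We remove both conditions by replacing predicted exposures with estimating equations over nearby subject--monitor pairs.

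For a planar exposure surface with H\"older exponent $\alpha\in(0,1]$ and no compatibility at all, we prove that the minimax error is of order $\min(n,m)^{-1/2}+(nm)^{-\alpha/(2\alpha+2)}$. The parametric rate is therefore attainable exactly when $\max(n,m)^{\alpha}$ is at least of order $\min(n,m)$. More generally, we find the exact minimax rate for all sample sizes and every H\"older degree of partial compliance with each condition. We also give a sandwich standard error that yields asymptotically exact confidence intervals.
\end{abstract}

\section{Introduction}

We study the estimation of a health effect when the outcome is recorded at the homes of $n$ subjects and the exposure is recorded only at $m$ monitors. The usual remedy is to regress the outcome on predictions from an exposure model. If that model is wrong and the monitors are placed differently from the subjects, the result can be inconsistent. Our goals are to avoid this failure, to determine exactly how much accuracy an incompatible design costs, and to provide confidence intervals.

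We first review work on this kind of measurement error (Section~\ref{se:i1}), then relate our arguments to other parts of statistics (Section~\ref{se:i2}), and finally describe the layout of the paper (Section~\ref{se:i3}).

\subsection{Measurement error}\label{se:i1}

The error in a spatial prediction has a Berkson-like part, due to smoothing, and a classical-like part, due to estimation \citep{Gryparis2009,Szpiro2011}. \citet{SP}, hereafter SP, treated the exposure surface as fixed and the locations as random, and allowed the exposure model to be misspecified. They imposed two conditions. The first is that the regressors of the exposure model have the same distribution at monitors as at subjects. The second is that these regressors span the spatial part of every health model covariate. Under these conditions, their Lemma~1 gives consistency when $m=\infty$, and their Lemma~2 gives a bias and a variance of order $1/m$ when $n=\infty$.

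Later work extended the correction to penalized splines and to several pollutants \citep{Bergen2015,Bergen2016}. Other methods model the surface as a random field \citep{Alexeeff2016,Pouliot2023}. To our knowledge, none of this work determines what can be achieved for a fixed unknown surface when compatibility fails.

Theorem~\ref{th:rate} answers that question for all $n$ and $m$, with matching upper and lower bounds. It replaces each of the two conditions by an exponent, and the exponent zero means that the condition has been dropped. Theorem~\ref{th:clt} gives consistency with neither compatibility nor smoothness, and gives asymptotic normality when the bias is negligible. In the plane, a Lipschitz surface is enough for inference at the parametric rate. So is any H\"older surface, once the cohort is a large enough power of the number of monitors.

\subsection{Connections to other statistical problems}\label{se:i2}

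Our problem is a two-sample instrumental variable problem \citep{Angrist1992} in which location is the instrument. \citet{Zhao2019} showed that the standard estimators are not robust to a misspecified first stage when the two samples are heterogeneous. \citet{Graham2016} and \citet{Shu2020} gave doubly robust estimators, which require one of two parametric working models to be correct. \citet{Hirukawa2018} corrected the bias of regression on data matched by nearest neighbors. We assume no parametric model for the surface or the design, and we leave the ratio $n/m$ unrestricted.

The idea of using very close pairs to cope with a rough design density is due to \citet[Section~4]{Robins2008}. When $n\asymp m$, our exponents are those familiar from their work and from \citet{Robins2009}. Sharp or nearly sharp results under rough designs have since been obtained for variance estimation \citep{Shen2020,Aronow2026,Dobriban2026} and for conditional treatment effects \citep{Hou2026}. Our lower bounds borrow two devices from this literature: bounded variables with Gaussian moments \citep{Wang2008}, and a comparison of likelihoods over clusters of nearby points \citep{Shen2020,Aronow2026}. What is new here is the dependence on two sample sizes and on two separate kinds of incompatibility, together with the three constructions that show this dependence to be sharp.

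\subsection{Outline of paper}\label{se:i3}

Section~\ref{se:frame} sets out the model, the estimators and the conditions. Section~\ref{se:error} bounds the two components of the error and states the optimal rate. Section~\ref{se:corr} treats standard errors, and Section~\ref{se:ex} works through an example. The longer proofs are in the appendices.

\section{Analytical framework}\label{se:frame}

\subsection{Data-generating mechanism}

Locations lie in $S=[0,1)^d$. The spatial case is $d=2$, but the proofs are the same for every $d$. We observe i.i.d.\ subjects $O_i=(s_i,z_i,y_i)$, $i\le n$, and independently of them i.i.d.\ monitors $O_j^*=(s_j^*,x_j^*)$, $j\le m$. Subject and monitor locations have unknown densities $g$ and $h$. The covariate $z$ is a row vector of length $p$ whose first entry is one. We assume
\begin{equation}\label{eq:model}
\begin{aligned}
y&=\beta\Phi(s)+z\beta_z+e, & E(e\mid s,z)&=0,\\
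x^*&=\Phi(s^*)+\eta^*, & E(\eta^*\mid s^*)&=0,
\end{aligned}
\end{equation}
where the exposure surface $\Phi$ is fixed and unknown. This is the model of SP, with $m$ written for their $n^*$. Their subject has exposure $x=\Phi(s)+\eta$ and outcome $y=\beta x+z\beta_z+\epsilon$, so that $e=\epsilon+\beta\eta$.

Put $\Theta(s)=E(z\mid s)$, $X=(\Phi(s),z)$ and $\xi=(\beta,\beta_z^\top)^\top$. The target is $\beta$. We use the maximum norm for locations and the Euclidean norm for other vectors. Constants $C$ may change from line to line and never depend on $n$ or $m$.

\subsection{Paired estimation}

For $\delta\in\{1,\frac12,\frac14,\dots\}$, divide $S$ into cubes $\mathcal C_k$ of side $\delta$, which we call cells. Let $K_\delta(s,t)$ equal $\delta^{-d}$ if $s$ and $t$ share a cell, and zero otherwise. The pair average of a function $q(O,O^*)$ is
\[
\PP_\delta q=\frac1{nm}\sum_{i=1}^n\sum_{j=1}^mK_\delta(s_i,s_j^*)\,q(O_i,O_j^*).
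\]
Let $R(s)$ be a known row vector of functions of location, such as the regressors of an exposure model. We use $R$ only as an instrument. With $F=(R(s),z)$ and $F^*=(R(s^*),z)$, define
\begin{equation}\label{eq:psi}
\hat\psi(b_0,b)=\PP_\delta\big\{F^\top(y-zb)-b_0F^{*\top}x^*\big\}.
\end{equation}
This vector consists of \emph{$R$ rows} and \emph{$z$ rows}. The \emph{basic estimator} $\hat\xi$ minimizes $|\hat\psi|$, and $\hat\beta$ is its first entry. Ties are broken by taking the minimizer of least norm.

For one range of Theorem~\ref{th:rate} we also need the \emph{differenced estimator}. Split the subjects into two halves, and form the pair average between the halves, with cell side $\delta'$, of
\begin{equation}\label{eq:diff}
(z-z')^\top\{y-y'-(z-z')b\}.
\end{equation}
The differenced estimator uses these \emph{difference rows} in place of the $z$ rows.

In both cases $\hat\psi$ is affine in its argument. Write $-\hat J$ for its derivative and $\hat J^+=(\hat J^\top\hat J)^{-1}\hat J^\top$. Whenever $\hat J$ has full column rank,
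\begin{equation}\label{eq:lin}
\hat\xi-\xi=\hat J^+\hat\psi(\xi).
\end{equation}

\subsection{Degrees of compatibility}

Fix $L\ge1$ and $\kappa>0$. Our first two conditions ask for bounded moments and for a design that is nonsingular where the two populations overlap.

\begin{cond}\label{c:mom}
The quantities $g$, $h$, $|\Phi|$, $|\beta|$, $E(|z|^8+e^8\mid s)$ and $E(|\eta^*|^8\mid s^*)$ are at most $L$.
\end{cond}

\begin{cond}\label{c:id}
The smallest eigenvalue of $\int E(X^\top X\mid s)\min\{g(s),h(s)\}\,ds$ is at least $\kappa$.
\end{cond}

Neither density need be positive or continuous, and neither support need contain the other. The third condition measures smoothness and compatibility by exponents $\alpha,\gamma_1,\gamma_2\in[0,1]$.

\begin{cond}\label{c:sm}
For all $s,t\in S$,
\begin{gather*}
|\Phi(s)-\Phi(t)|\le2L|s-t|^\alpha,\qquad |\Theta(s)-\Theta(t)|\le2L|s-t|^{\gamma_2},\\
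|g(s)h(t)-g(t)h(s)|\le L^2|s-t|^{\gamma_1}.
\end{gather*}
\end{cond}

Given Condition~\ref{c:mom}, an exponent equal to zero imposes nothing. The exponent $\gamma_1$ grades the first condition of SP. The last inequality holds, up to a constant, if $h/g$ is $\gamma_1$-H\"older, and its left side vanishes if $g=h$, however rough that density is. The exponent $\gamma_2$ grades their second condition, since it measures how well a local spatial basis approximates $\Theta$.

Throughout, $R$ is bounded and satisfies $|R(s)-R(t)|\le C|s-t|^\alpha$ when $s$ and $t$ share a cell. An \emph{indicator basis}, made of the indicators of the cells of some fixed side $\delta_0\ge\delta$, always qualifies.

\section{Measurement error}\label{se:error}

At the true parameter, the function averaged in (\ref{eq:psi}) is $\beta u_{BL}+u_{CL}$, where
\[
u_{BL}=F^\top\Phi(s)-F^{*\top}\Phi(s^*),\qquad u_{CL}=F^\top e-\beta F^{*\top}\eta^*.
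\]
The Berkson-like term $u_{BL}$ comes from variation of the surface within a cell. The classical-like term $u_{CL}$ is noise, and has mean zero given the locations and covariates.

\subsection{Berkson-like error}

Let $B(\delta)=\sum_k\big|E\{K_\delta1(s\in\mathcal C_k)u_{BL}\}\big|$, so that $|E\hat\psi(\xi)|\le|\beta|B(\delta)$ for the basic estimator. We will use the fact that every bounded measurable $f$ satisfies
\begin{equation}\label{eq:cont}
\iint K_\delta(s,t)|f(s)-f(t)|\,ds\,dt\to0\qquad(\delta\to0).
\end{equation}
This is clear for uniformly continuous $f$, and follows in general by approximation in $L^1$.

\begin{lem}\label{le:bias}
Assume Conditions~\ref{c:mom} and~\ref{c:sm}.
\begin{enumerate}
\item[(a)] The $R$ rows contribute at most $C\delta^{\alpha+\gamma_1}$ to $B(\delta)$, and nothing if $g=h$. The $z$ rows contribute at most $C\delta^{\alpha+\min(\gamma_1,\gamma_2)}$.
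\item[(b)] For each fixed distribution, $B(\delta)=o(\delta^\alpha)$.
\item[(c)] At $\xi$, the mean of the difference rows has norm at most $C(\delta')^{\alpha+\gamma_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the $k$th expectation as an integral over $\mathcal C_k\times\mathcal C_k$, and average it with the integral obtained by exchanging $s$ and $t$. The $R$ rows and the $z$ rows become
\begin{gather*}
\tfrac12\iint_{\mathcal C_k^2}K_\delta\,\{R(s)\Phi(s)-R(t)\Phi(t)\}^\top\{g(s)h(t)-g(t)h(s)\},\\
\tfrac12\iint_{\mathcal C_k^2}K_\delta\,\{\Phi(s)-\Phi(t)\}\{\Theta(s)g(s)h(t)-\Theta(t)g(t)h(s)\}^\top.
\end{gather*}
The first factor in each is $O(\delta^\alpha)$. The second factors are $O(\delta^{\gamma_1})$ and $O(\delta^{\gamma_1}+\delta^{\gamma_2})$. Since $\iint K_\delta=1$, this proves (a). By (\ref{eq:cont}), the integrals of the norms of the second factors against $K_\delta$ tend to zero, which proves (b). The mean in (c) is
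\[
\beta\iint K_{\delta'}\{\Theta(s)-\Theta(t)\}^\top\{\Phi(s)-\Phi(t)\}g(s)g(t),
\]
and Condition~\ref{c:sm} bounds it as claimed.
\end{proof}

The bias is thus a product of two local differences, and nothing has had to be estimated to achieve this.

\subsection{Classical-like error}

Smaller cells reduce the bias but leave fewer pairs. The number of pairs is governed by $D=nm\delta^d$.

\begin{lem}\label{le:var}
If $g,h\le L$, then for every real function $q$,
\[
\V(\PP_\delta q)\le E(K_\delta q^2)\Big(\frac Ln+\frac Lm+\frac1D\Big).
\]
\end{lem}

\begin{proof}
Hoeffding's decomposition bounds the variance by
\[
\frac1nE\{E(K_\delta q\mid O)^2\}+\frac1mE\{E(K_\delta q\mid O^*)^2\}+\frac1{nm}E(K_\delta^2q^2).
\]
We have $E(K_\delta\mid O)\le L$, so the Cauchy--Schwarz inequality gives $E(K_\delta q\mid O)^2\le LE(K_\delta q^2\mid O)$. The second term is handled in the same way, and $K_\delta^2=\delta^{-d}K_\delta$.
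\end{proof}

The lemma also applies to the difference rows, with the two halves of the cohort as the two samples.

\subsection{The optimal rate}

Let $\mathcal P$ be the class of distributions that satisfy (\ref{eq:model}) and Conditions~\ref{c:mom}--\ref{c:sm}. Put $a_1=\alpha+\gamma_1$ and $a_2=\alpha+\gamma_2$, and define
\begin{equation}\label{eq:rate}
\rho=\min(n,m)^{-1/2}+(nm)^{-\frac{a_1}{2a_1+d}}+T^{-\frac{a_2}{2a_2+d}},
\end{equation}
where $T=nm$ if $\gamma_2=0$ and $T=n\max(n,m)$ if $\gamma_2>0$.

\begin{thm}\label{th:rate}
Let $\alpha\in(0,1]$, $\gamma_1,\gamma_2\in[0,1]$ and $p\ge2$. Let $L$ be large enough and $\kappa$ small enough, in terms of $d$ and $p$ only. There is a constant $C$ such that, for all $n,m\ge1$,
\[
C^{-1}\rho\ \le\ \inf_{\tilde\beta}\,\sup_{P\in\mathcal P}\{E_P(\tilde\beta-\beta)^2\}^{1/2}\ \le\ C\rho ,
\]
where the infimum is over all estimators. The upper bound is attained by the basic estimator if $n\le m$ or $\gamma_2=0$, and by the differenced estimator otherwise, each truncated to $[-L,L]$. The lower bound persists when $e$ and $\eta^*$ are homoscedastic and Gaussian and $g,h\ge1/3$.
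\end{thm}

The upper bound is proved in Appendix~\ref{ap:upper} and the lower bound in Appendix~\ref{ap:lower}. The second and third terms of (\ref{eq:rate}) are the separate costs of the two kinds of incompatibility. For the rest of this section take $d=2$.

With no compatibility at all, that is with $\gamma_1=\gamma_2=0$, the rate is
\[
\min(n,m)^{-1/2}+(nm)^{-\alpha/(2\alpha+2)}.
\]
It is parametric if and only if $\max(n,m)^\alpha\gtrsim\min(n,m)$. In particular, the rate $m^{-1/2}$ that SP obtained with both conditions and an infinite cohort is available with neither condition as soon as $n\gtrsim m^{1/\alpha}$, and for no smaller order of $n$.

With partial compatibility, $n\ge m$ and $\gamma_2>0$, the rate $m^{-1/2}$ is attainable if and only if
\[
n^{a_1}\gtrsim m\qquad\text{and}\qquad n^{2a_2/(a_2+1)}\gtrsim m.
\]
The second requirement is milder for a given exponent because subjects can be compared with one another. That advantage disappears at $\gamma_2=0$, where a covariate may oscillate by a fixed amount at the scale of the cells.

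In the plane, nothing is lost by restricting the exponents to $[0,1]$. If $\alpha=1$, the rate is already parametric. If $\gamma_1=1$ or $\gamma_2=1$, the corresponding term is dominated by the first. Moreover, the lower bound for the second term is proved with constant $\Theta$, that for the third with $g=h$, and that for the first with all functions linear. Further smoothness therefore cannot improve (\ref{eq:rate}).

\section{Measurement error correction}\label{se:corr}

No separate bias correction or bootstrap is needed for the basic estimator. It is enough to treat each cell as a cluster. Let $\hat\psi_k$ be the contribution of $\mathcal C_k$ to (\ref{eq:psi}), let $\hat\ell^\top$ be the first row of $\hat J^+$, and set
\[
{\rm SE}^2=\sum_k\{\hat\ell^\top\hat\psi_k(\hat\xi)\}^2,\qquad v^2=\frac1n+\frac{\beta^2}m+\frac1D.
\]
The next result allows $\alpha=0$, so the surface may be merely bounded and measurable.

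\begin{thm}\label{th:clt}
Fix a distribution satisfying (\ref{eq:model}) and Conditions~\ref{c:mom} and~\ref{c:sm}. Suppose that
\[
J_0=\int E(F^\top X\mid s)\,g(s)h(s)\,ds
\]
has full column rank. Under Condition~\ref{c:id}, this holds for every sufficiently fine indicator basis. Let $n,m,D\to\infty$ and $\delta\to0$.
\begin{enumerate}
\item[(a)] The basic estimator is consistent.
\item[(b)] Suppose also that $E(e^2\mid s,z)$ and $E(|\eta^*|^2\mid s^*)$ are bounded away from zero, and that $|\beta|B(\delta)=o(v)$. Then ${\rm SE}=O_p(v)$ and $(\hat\beta-\beta)/{\rm SE}\to N(0,1)$ in distribution.
\end{enumerate}
Both statements remain true if some $z$ rows are omitted, provided the remaining rows of $J_0$ have full column rank. In that case $B(\delta)$ is computed from the remaining rows.
\end{thm}

The proof is in Appendix~\ref{ap:clt}. If $g=h$ and only the $R$ rows are used, then $B(\delta)=0$ for arbitrary bounded $\Phi$, $R$ and $\Theta$. At the other extreme, when there is no compatibility, one choice of cell size works throughout the parametric range of Theorem~\ref{th:rate}, including its boundary.

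\begin{cor}\label{co:plane}
Let $d=2$, and fix a distribution in $\mathcal P$ with $\gamma_1=\gamma_2=0$ whose conditional error variances are bounded away from zero. Use a sufficiently fine indicator basis and $\delta\asymp\max(n,m)^{-1/2}$. If $n,m\to\infty$ with $\max(n,m)^\alpha\gtrsim\min(n,m)$, then the Wald interval based on ${\rm SE}$ has asymptotically exact coverage and length $O_p\{\min(n,m)^{-1/2}\}$.
\end{cor}

\begin{proof}
Here $D\asymp\min(n,m)$, so $v\asymp\min(n,m)^{-1/2}$. Lemma~\ref{le:bias}(b) gives $B(\delta)=o\{\max(n,m)^{-\alpha/2}\}=o(v)$.
\end{proof}

\section{An example}\label{se:ex}

Take $d=2$ and $z=1$, write $s=(s_1,s_2)$, and let
\[
\Phi(s)=s_1+s_2,\quad R(s)=(1,s_1),\quad g=1,\quad h(s)=1+(2s_1-1)(2s_2-1).
\]
Both coordinates are uniform under $h$, and their covariance is $1/36$. The first-stage least squares slope therefore tends to $1+(1/36)/(1/12)=4/3$. The coordinates are independent under $g$, so the usual two-stage estimate tends to $3\beta/4$.

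In this example $R(s)$ has the same distribution under $g$ and $h$, and it spans the intercept. The first condition of SP must therefore be read more strictly than it is stated, for instance as $g=h$, for their Lemma~1 to hold.

For the paired estimator with the same $R$, the matrix $J_0$ has rank two, because $s_1$ and $\Phi(s)$ are correlated under $h$. Since $\Phi$ is Lipschitz, Theorem~\ref{th:clt} with $\delta\asymp\max(n,m)^{-1/2}$ gives valid intervals at the parametric rate, whatever the ratio of the sample sizes.

\section{Discussion}

Compatibility is not needed for consistency, and Theorem~\ref{th:rate} states exactly what it is worth for accuracy. One consequence for study design is that a larger cohort can make up for poorly placed monitors, provided the two populations overlap. The reason is that each monitor then has subjects very close to it, so the exposure need not be predicted over any appreciable distance.

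Our results have several limits. They identify the optimal rate but not the optimal constant, and we have not studied finite-sample performance. The intervals are valid for each fixed distribution, and we do not claim uniform coverage. When $\beta$ is small and the outcome is noisy, cells larger than those of Corollary~\ref{co:plane} may be preferable, since they use more of the cohort; Theorem~\ref{th:clt} permits them as long as the bias is negligible. Outside the parametric range, the best cell size depends on the exponents, and we have not treated adaptation to them.

For $d\ge3$, exponents above one could matter, and the results of \citet{Aronow2026} and \citet{Dobriban2026} suggest that corrections on two scales would be needed. Clustered monitors and nonlinear health models are also left open.

\appendix

\section{Proof of the upper bound in Theorem~\ref{th:rate}}\label{ap:upper}

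Let $R$ be the indicator basis with side $\delta_0$, a small constant chosen below. Take $\delta$ and $\delta'$ no larger than $\delta_0$, as follows.
\begin{itemize}
\item If $n\le m$ or $\gamma_2=0$, use the basic estimator with $\delta\asymp(nm)^{-1/(2a+d)}$, where $a=\min(a_1,a_2)$.
\item Otherwise use the differenced estimator with $\delta\asymp(nm)^{-1/(2a_1+d)}$ and $\delta'\asymp n^{-2/(2a_2+d)}$.
\end{itemize}
Let $J=E\hat J$. By Condition~\ref{c:mom}, every entry of $\hat J$ and of $\hat\psi(\xi)$ is a pair average of a function $q$ with $E(Kq^2)\le C$, where $K$ is the relevant kernel. Lemmas~\ref{le:bias} and~\ref{le:var} therefore give
\begin{equation}\label{eq:mse}
E|\hat\psi(\xi)|^2+E\|\hat J-J\|^2\le C\rho^2 .
\end{equation}
Suppose the least singular value of $J$ is at least a constant $\sigma>0$. On the event $\|\hat J-J\|\le\sigma/2$, equation (\ref{eq:lin}) gives $|\hat\beta-\beta|\le2|\hat\psi(\xi)|/\sigma$. The complement has probability at most $C\rho^2$, and on it the truncated estimator errs by at most $2L$. The upper bound follows, so it remains to find $\sigma$.

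Write $f=\min(g,h)$. Let $0\le Q\le C$, and let $f_1,f_2\in\{g,h\}$. For any cell side, the Cauchy--Schwarz inequality over the $\delta^{-d}$ cells gives
\begin{equation}\label{eq:overlap}
\iint K_\delta\, Q(s)f_1(s)f_2(t)\ \ge\ \frac{\delta^{-d}}C\sum_k\Big(\int_{\mathcal C_k}Qf\Big)^2\ \ge\ \frac1C\Big(\int Qf\Big)^2 .
\end{equation}
Fix a unit vector $u=(b_0,b^\top)^\top$, and now put $Q(s)=E\{(Xu)^2\mid s\}$. This function is bounded, and $\int Qf\ge\kappa$. For a function $\phi$ on $S$, let $[\phi]$ be the vector of its values at the centers of the cells of side $\delta_0$. The constants in the next two paragraphs do not depend on $\delta_0$.

For the basic estimator, let $w$ stack $b_0[\Phi]$ and $b$. Since $R(s)=R(s^*)$ for every pair that shares a cell,
\[
w^\top Ju=E\big[K_\delta\{b_0R(s)[\Phi]+zb\}\{b_0\Phi(s^*)+zb\}\big]=\iint K_\delta\, Q(s)g(s)h(t)+O(\delta_0^\alpha).
\]
By (\ref{eq:overlap}), this is at least $\kappa^2/C-C\delta_0^\alpha$.

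For the differenced estimator, write $Q=\phi^2+Q_1$, with $\phi=b_0\Phi+\Theta b$ and $Q_1(s)=\V(zb\mid s)$. Let $w$ stack $[\phi]$ and $b$. The $R$ rows contribute
\[
\iint K_\delta\,\phi(s)^2g(s)h(t)+O\big(\delta_0^{\min(\alpha,\gamma_2)}\big)
\]
to $w^\top Ju$. The difference rows contribute $E[K_{\delta'}\{(z-z')b\}^2]$, which is at least $\iint K_{\delta'}Q_1(s)g(s)g(t)$. Applying (\ref{eq:overlap}) to $\phi^2$ and to $Q_1$ gives $w^\top Ju\ge\kappa^2/C-C\delta_0^{\min(\alpha,\gamma_2)}$.

In both cases a small enough $\delta_0$ makes $w^\top Ju$ at least a positive constant. Since $|w|\le C\delta_0^{-d/2}$, the norm $|Ju|$ is bounded below uniformly in $u$. \qed

\section{Proof of the lower bound in Theorem~\ref{th:rate}}\label{ap:lower}

For each term of (\ref{eq:rate}) we construct two priors on $\mathcal P$, indexed by $\iota=0,1$. Under each prior $\beta$ is constant, and the two values differ by at least $r/2$. If the two resulting laws of the data are within $1/2$ in total variation, Le Cam's testing argument bounds the minimax error below by a constant times $r$. We write $H^2$ for the squared Hellinger distance $\int(\sqrt{dP}-\sqrt{dP'})^2$. It is subadditive over products, jointly convex, and at most the $L^1$ distance, and $H$ bounds the total variation distance.

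Let $\Phi_0(s)$ be the first coordinate of $s$. Unless stated otherwise, $g=h=1$, the errors are independent $N(0,1)$, $\beta_z=0$, and the non-constant covariates are independent $N(0,1)$ variables that carry no information. The letter $c$ denotes a small positive constant, chosen last. The constants $C$ do not depend on it.

\subsection{The parametric term}

Take $r=c\min(n,m)^{-1/2}$ and $\beta=(1+r)^\iota$. If $n\le m$, keep $\Phi=\Phi_0$, so that only the subjects are affected. If $n>m$, take $\Phi=\Phi_0/\beta$, so that only the monitors are affected. In either case the Kullback--Leibler divergence is at most $Cc^2$.

\subsection{Comparison over clusters}\label{ap:cluster}

Consider $N_{\rm tot}$ points with independent uniform locations, of which a fixed set of $N'$ are \emph{distinguished}. Each point carries a mark, which is the rest of its observation. Join two points if they are within $3\delta$ of each other, and call the connected components clusters.

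\begin{lem}\label{le:cluster}
Suppose that, under both hypotheses and given the locations, the marks of different clusters are independent. Suppose that $H^2$ between the two conditional laws of the marks of a cluster is
\begin{enumerate}
\item[(i)] zero if the cluster has no distinguished point;
\item[(ii)] at most $\tau$ if it is a single point;
\item[(iii)] at most $C_1^lr^2$ if it has $l\ge2$ points.
\end{enumerate}
If $N_{\rm tot}\delta^d$ is below a constant depending on $C_1$ and $d$, then the two laws of all the data satisfy $H^2\le N'\tau+CN'N_{\rm tot}\delta^dr^2$.
\end{lem}

\begin{proof}
Put $x=N_{\rm tot}(6\delta)^d$. There are $l^{l-2}$ trees on $l$ labeled points, and each is present in the graph with probability at most $(6\delta)^{d(l-1)}$. The expected number of clusters of size $l$ that contain a distinguished point is thus at most
\[
N'x^{l-1}\frac{l^{l-2}}{(l-1)!}\le N'3^lx^{l-1}.
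\]
The locations have the same law under both hypotheses, so $H^2$ is the expectation of its conditional version. Subadditivity gives $H^2\le N'\tau+N'r^2\sum_{l\ge2}(3C_1)^lx^{l-1}$, and the sum is at most $Cx$ for small $x$.
\end{proof}

Each of the three constructions below has an exponent $a$ and a distinguished sample of size $N_1$. Let $N=\max(n,m)$. The aim is a lower bound of order $(NN_1)^{-a/(2a+d)}$. If $N^{2a}>N_1^d$, this quantity is at most $N_1^{-1/2}$, and the parametric bound suffices. So assume $N^{2a}\le N_1^d$, and let $\delta$ be the largest dyadic number not exceeding $c(NN_1)^{-1/(2a+d)}$. Then
\begin{equation}\label{eq:scale}
N\delta^d\le c^d,\qquad NN_1\delta^{2a+d}\le c^{2a+d}.
\end{equation}
We will always have
\begin{equation}\label{eq:need}
N'\le100N_1,\quad N_{\rm tot}\le101N,\quad \tfrac12c^2\delta^a\le r\le\delta^a,\quad \tau\le C\delta^{2a+d}.
\end{equation}
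Lemma~\ref{le:cluster} then gives $H^2\le Cc^{2a+d}$, which proves the desired bound for small $c$. It remains to give the constructions and to check (i)--(iii). Throughout, $A=c\delta^\alpha$.

\subsection{A random surface}

Fix an integer $\nu\ge2$. There is a law with a density bounded below on its support, a compact interval, whose moments up to order $\nu$ are those of $N(0,1)$. To obtain it, restrict the normal density to a long interval, and add on $[-1,1]$ the polynomial of degree at most $\nu$ that restores the moments of orders $0,\dots,\nu$. This polynomial tends to zero as the interval grows. The quantile function $\Lambda$ of the resulting law is bounded and Lipschitz.

Let the $\omega_k$ be independent and uniform on $[0,1]$. Put $\phi_k(s)=\{1-{\rm dist}(s,\mathcal C_k)/\delta\}_+$ and
\[
U(s)=\Lambda\Big\{2\,{\rm dist}\Big(\sum_k\omega_k\phi_k(s),\ \mathbb Z\Big)\Big\}.
\]
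At every $s$, some $\phi_k(s)$ equals one, so the sum is uniform modulo one. Hence $U(s)$ has the law just constructed, for every $s$. The surface $U$ is bounded and has Lipschitz constant at most $C/\delta$. Consequently $c\delta^\gamma U$ has $\gamma$-H\"older constant at most $Cc$ for each $\gamma\in[0,1]$. Points more than $3\delta$ apart involve disjoint sets of the $\omega_k$, which gives the independence required in Lemma~\ref{le:cluster}.

Let $U'$ be an independent copy of $U$. Set $U_1=U$ and $U_0=U'$.

We use two facts about these surfaces. The first is for single points. If random vectors $W$ and $W'$ have the same moments up to order $\nu$, and $G$ is an independent Gaussian vector with covariance near the identity, then
\begin{equation}\label{eq:taylor}
\|{\rm law}(G+W)-{\rm law}(G+W')\|_1\le C\big(E|W|^{\nu+1}+E|W'|^{\nu+1}\big).
\end{equation}
This follows from Taylor's formula, because all derivatives of the Gaussian density are integrable.

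The second fact gives (iii). Suppose that, given the locations and the surfaces, the marks are independent, and that the mark at $s_i$ has density $p_i(\,\cdot\,;v_i,w_i,t)$ with
\begin{equation}\label{eq:form}
v_i=AU(s_i),\qquad w_i=\varepsilon\chi(U_\iota(s_i),s_i),\qquad t=\iota r.
\end{equation}
Here $\chi$ is bounded, $\varepsilon\le c$ and $A\varepsilon\le2r$. Over a fixed small box of values $(v,w,t)$ around zero, let $p_i^-$ be the infimum of $p_i$. Let $p_i^+$ be the supremum of the absolute values of $p_i$, its first derivatives and $\partial_v\partial_wp_i$. Suppose that $\int(p_i^+)^2/p_i^-\le C$.

For a cluster of $l$ points, let $\Gamma(v,w,t)=\prod_ip_i$. Let $(v,w)$ be computed from $U$ and $(v',w')$ from $U'$. The two densities of the marks are $P_1=E\,\Gamma(v,w,r)$ and $P_0=E\,\Gamma(v,w',0)$. Since $U$ and $U'$ are exchangeable,
\begin{align*}
P_1-P_0={}&E\{\Gamma(v,w,r)-\Gamma(v,w,0)\}\\
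&+\tfrac12E\{\Gamma(v,w,0)-\Gamma(v,w',0)-\Gamma(v',w,0)+\Gamma(v',w',0)\}.
\end{align*}
The last expression in braces is a mixed second difference. Therefore $|P_1-P_0|\le Cl^2(r+A\varepsilon)\prod_ip_i^+$, while $P_0\ge\prod_ip_i^-$. This yields $H^2\le\int(P_1-P_0)^2/P_0\le C_1^lr^2$, which is (iii).

In our applications each $p_i$ is a Gaussian density with bounded mean and covariance near the identity, possibly multiplied by a weight in $[1/4,3/4]$ and supplemented by an atom with mass in that range. On a small enough box, $p_i^+(x)\le C\exp(-0.4|x|^2)$ and $p_i^-(x)\ge C^{-1}\exp(-0.6|x|^2)$, so the integrability requirement holds.

\subsection{Incompatible locations}

Here $a=a_1$, and the smaller sample is distinguished, so $N_1=\min(n,m)$. In a tie, regard the monitors as the smaller sample. Put $\varepsilon=c\delta^{\gamma_1}$, $r=A\varepsilon$ and $\mu=\Phi_0+AU$. Choose $\nu$ with $\alpha(\nu+1)\ge2a+d$.

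For each $s$, let $\chi(\cdot,s)$ be the polynomial of degree at most $\nu$ such that, with $U=U(s)$,
\begin{equation}\label{eq:tilt}
E\big[\{1+\varepsilon\chi(U,s)\}U^j\big]=E\big[\{(1+r)U+\varepsilon\Phi_0(s)\}^j\big],\qquad 0\le j\le\nu .
\end{equation}
It exists because the matrix $(EU^{i+j})_{0\le i,j\le\nu}$ is invertible. The right side of (\ref{eq:tilt}), minus $EU^j$, is $\varepsilon$ times a polynomial in $(\varepsilon,A,\Phi_0(s))$. So $\chi$ is bounded and Lipschitz on the relevant range, uniformly in $\delta$ and $c$. The case $j=0$ gives $E\chi(U,s)=0$.

The larger sample has uniform locations and response mean $\mu$. The smaller sample has location density proportional to $1+\varepsilon\chi(U_\iota(s),s)$ and response mean $\mu/(1+r)^\iota$. If $n\ge m$, this means $\beta=(1+r)^\iota$ and $\Phi=\mu/\beta$. If $n<m$, it means $\beta=(1+r)^{-\iota}$ and $\Phi=\mu$. For small $c$, both densities lie in $[1/3,3]$, the surface $\Phi$ is uniformly close to $\Phi_0$, and every realization belongs to $\mathcal P$.

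To make all locations uniform, we enlarge the experiment. Replace the smaller sample by $100N_1$ uniform candidates. Keep the candidate at $s$ with probability $\{1+\varepsilon\chi(U_\iota(s),s)\}/2$, which lies in $[1/4,3/4]$. Its mark is its response if it is kept, and a blank otherwise. By Chebyshev's inequality, at least $N_1$ candidates are kept with probability above $0.95$, whatever the surfaces. Given this event and the surfaces, the first $N_1$ kept have the law of the original sample. The original total variation distance thus exceeds the enlarged one by at most $0.1$.

The marks now have the form (\ref{eq:form}), which gives (iii). The larger sample has the same law under both hypotheses, which gives (i).

For (ii), a single candidate is kept with probability $1/2$ under both hypotheses. Given that it is kept, its response mean minus $\Phi_0(s)$ is $AU$ when $\iota=0$. When $\iota=1$ it is
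\[
\frac{A\tilde U-r\Phi_0(s)}{1+r},
\]
where $\tilde U$ has the law of $U$ reweighted by $1+\varepsilon\chi$. By (\ref{eq:tilt}) and $r=A\varepsilon$, this variable has the same first $\nu$ moments as $AU$. Both are $O(A)$, so (\ref{eq:taylor}) gives $\tau\le CA^{\nu+1}\le C\delta^{2a+d}$. Thus (\ref{eq:need}) holds, and we obtain the second term of (\ref{eq:rate}).

\subsection{Incompatible covariates, $\gamma_2>0$}

Here $a=a_2$, and the subjects are distinguished, so $N_1=n$. Put $\varepsilon=c\delta^{\gamma_2}$, and choose $\nu$ with $\min(\alpha,\gamma_2)(\nu+1)\ge2a+d$. Let
\[
r=\frac{A\varepsilon}{1+\varepsilon^2-A\varepsilon},\qquad\lambda=r(1+\varepsilon^2)-A^2(2+r).
\]
Take $\Phi=\Phi_0+AU$, and let the second covariate be $z_2=\Phi_0+\varepsilon U_\iota+\zeta$, where $\zeta$ is an independent $N(0,1)$ variable. With $t=\iota r$, set
\[
y=(1+t)\Phi(s)-tz_2+e,\qquad e\sim N(0,1+\lambda t).
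\]
Thus $\beta=1+\iota r$, and every realization belongs to $\mathcal P$ for small $c$. The monitors have the same law under both hypotheses, which gives (i). The marks have the form (\ref{eq:form}) with $\chi(u,s)=u$, which gives (iii).

For (ii), the pair $(z_2-\Phi_0,\ y-\Phi_0)$ for a single subject is
\[
(\varepsilon U'+\zeta,\ AU+e)\quad\text{or}\quad\big(\varepsilon U+\zeta,\ (1+r)AU-r(\varepsilon U+\zeta)+e\big),
\]
according as $\iota=0$ or $\iota=1$. By the choice of $r$ and $\lambda$, both pairs have mean zero and covariance ${\rm diag}(1+\varepsilon^2,1+A^2)$. Their laws would therefore coincide if $U(s)$ and $U'(s)$ were standard normal. By (\ref{eq:taylor}), replacing these two variables by standard normal ones changes each law by at most $C(A+\varepsilon)^{\nu+1}\le C\delta^{2a+d}$ in $L^1$. Thus (\ref{eq:need}) holds, and we obtain the third term with $T=n\max(n,m)$.

\subsection{Incompatible covariates, $\gamma_2=0$}

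Here $a=\alpha$, and the smaller sample is distinguished. Let the $\sigma_k$ be independent fair signs. For $s=(s_1,\dots,s_d)\in\mathcal C_k$, put $V(s)=\sigma_k\prod_{j=1}^d\sin(2\pi s_j/\delta)$. Take $z_2=\Phi_0+V$ and $r=2A/(1-A)$, and consider
\begin{align*}
\iota=0:&\quad\Phi=\Phi_0-AV, & y&=\Phi(s)+e,\\
\iota=1:&\quad\Phi=\Phi_0+AV, & y&=(1+r)\Phi(s)-rz_2+e.
\end{align*}
The function $V$ has Lipschitz constant at most $C/\delta$. It satisfies $\int V=0$, $\int V^2=2^{-d}$ and $|\int V\Phi_0|\le\delta$. So Conditions~\ref{c:mom}--\ref{c:sm} hold for small $c$.

Since $(1+r)A-r=-A$, the outcome is $\Phi_0-AV+e$ under both hypotheses. The subjects alone therefore have the same law under both. So do the monitors alone, because $V$ and $-V$ have the same law. This gives (i), and (ii) with $\tau=0$.

Given the signs, the two hypotheses differ only by a shift of at most $2A$ in the mean of each monitor. The conditional $H^2$ for a cluster of $l$ points is thus at most $lA^2$, and convexity gives (iii). We obtain the third term with $T=nm$, which completes the proof. \qed

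\section{Proof of Theorem~\ref{th:clt}}\label{ap:clt}

\emph{The rank condition.} Take a unit vector $u=(b_0,b^\top)^\top$, and let $Q$ and $f$ be as in Appendix~\ref{ap:upper}. For an indicator basis, let $w$ stack $b$ below the vector of cell averages of $b_0\Phi$. As $\delta_0\to0$, the cell averages converge in $L^1$, so $w^\top J_0u\to\int Qgh$ uniformly in $u$. Under Condition~\ref{c:id}, $\int Qgh\ge\int Qf^2\ge(\int Qf)^2/\int Q\ge\kappa^2/C$. Hence $J_0$ has full column rank for small $\delta_0$.

\medskip\noindent\emph{Consistency.} Put $\omega=1/n+1/m+1/D+\delta^d$, which tends to zero. By (\ref{eq:cont}), $E\hat J\to J_0$, and Lemma~\ref{le:var} then gives $\hat J\to J_0$ in probability. Lemmas~\ref{le:bias}(b) and~\ref{le:var} give $\hat\psi(\xi)\to0$ in probability. Part (a) follows from (\ref{eq:lin}). Also $\hat\ell\to\ell$ in probability, where $\ell^\top J_0=(1,0,\dots,0)$.

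For part (b), write $\hat\psi_k(\xi)=W_k+Z_k$, where $W_k$ comes from $\beta u_{BL}$ and $Z_k$ from $u_{CL}$.

\medskip\noindent\emph{The Berkson-like part.} By (\ref{eq:cont}) and Condition~\ref{c:mom}, $E(K_\delta|u_{BL}|^2)\to0$. Apply Lemma~\ref{le:var} to the whole sum, and then to each cell. This shows that both $E|\sum_k(W_k-EW_k)|^2$ and $\sum_kE|W_k-EW_k|^2$ are $o(v^2)$. Since $\sum_k|EW_k|=|\beta|B(\delta)=o(v)$,
\begin{equation}\label{eq:W}
\sum_kW_k=o_p(v),\qquad\sum_k|W_k|^2=o_p(v^2).
\end{equation}

\medskip\noindent\emph{The classical-like part.} Let $\mathcal D$ denote all locations and covariates. Given $\mathcal D$, the $Z_k$ are independent with mean zero. If $\mathcal C_k$ contains $n_k$ subjects and $m_k$ monitors, then
\[
DZ_k=m_k\sum_{s_i\in\mathcal C_k}F_i^\top e_i-\beta\sum_{s_j^*\in\mathcal C_k}\Big(\sum_{s_i\in\mathcal C_k}F_{ij}^{*\top}\Big)\eta_j^* .
\]
Expanding the moments of these sums and using Condition~\ref{c:mom} gives, for $q=2$ and $q=4$,
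\[
E|Z_k|^q\le CD^{-q}E\big(m_k^qn_k^{q/2}+|\beta|^qn_k^qm_k^{q/2}\big).
\]
The two counts are independent binomials, with $En_k^j\le Cn\delta^d(1+n\delta^d)^{j-1}$ and likewise for $m_k$. Summing over the $\delta^{-d}$ cells yields
\begin{equation}\label{eq:Z}
\sum_kE|Z_k|^2\le Cv^2,\qquad\sum_kE|Z_k|^4\le C\omega v^4 .
\end{equation}

Next we bound $\Sigma^2=\sum_k\V(\ell^\top Z_k\mid\mathcal D)$ from below. Write $i\sim j$ if subject $i$ and monitor $j$ share a cell, and put
\[
G_i=\frac1D\sum_{j:\,i\sim j}F_i\ell,\qquad G_j^*=\frac1D\sum_{i:\,i\sim j}F_{ij}^*\ell .
\]
The lower bounds on the error variances give $C\Sigma^2\ge\sum_iG_i^2+\beta^2\sum_j(G_j^*)^2$.

The sums $\sum_iG_i\Phi(s_i)$ and $\sum_jG_j^*\Phi(s_j^*)$ are pair averages. By (\ref{eq:cont}) and Lemma~\ref{le:var}, both converge in probability to the first entry of $\ell^\top J_0$, which is one. With probability tending to one there are at most $2LD$ pairs, so at most $\min(n,2LD)$ of the $G_i$ are nonzero. The Cauchy--Schwarz inequality now gives
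\[
C\Sigma^2\ge\frac1{\min(n,2LD)}+\frac{\beta^2}m,
\]
and hence $\Sigma^2\ge v^2/C$, with probability tending to one.

Together with (\ref{eq:Z}), this shows that $\sum_kE(|Z_k|^4\mid\mathcal D)/\Sigma^4\to0$ in probability. Lyapunov's theorem and Chebyshev's inequality, applied given $\mathcal D$, yield
\begin{equation}\label{eq:norm}
\frac{\sum_k\ell^\top Z_k}{\Sigma}\to N(0,1)\ \text{in distribution},\qquad\frac{\sum_k(\ell^\top Z_k)^2}{\Sigma^2}\to1\ \text{in probability}.
\end{equation}

\medskip\noindent\emph{Conclusion.} By (\ref{eq:lin}), (\ref{eq:W}) and (\ref{eq:Z}), we have $\hat\xi-\xi=O_p(v)$ and $\hat\beta-\beta=\sum_k\ell^\top Z_k+o_p(v)$. Let $\hat J_k$ be the contribution of $\mathcal C_k$ to $\hat J$. Then
\[
\hat\psi_k(\hat\xi)=Z_k+W_k-\hat J_k(\hat\xi-\xi).
\]
Since $\|E\hat J_k\|\le C\delta^d$, Lemma~\ref{le:var} applied cell by cell gives $\sum_kE\|\hat J_k\|^2\le C\omega$. It follows that
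\[
\sum_k\{\hat\ell^\top\hat\psi_k(\hat\xi)-\ell^\top Z_k\}^2=o_p(v^2).
\]
So ${\rm SE}/\Sigma\to1$ in probability, and $\Sigma=O_p(v)$ by (\ref{eq:Z}). Part (b) now follows from (\ref{eq:norm}). The proofs of (a) and (b) use the choice of rows only through the rank of $J_0$ and the value of $B(\delta)$, which gives the last assertion. \qed

\end{document}
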